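# Geodesic zeta functions of non-uniform congruence lattices are rational in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deitmar proved that the geometric zeta function of a neat cocompact lattice in a semisimple group over a non-archimedean local field is rational. We prove rationality for congruence lattices over function fields, in every rank, without cocompactness or neatness. For flow directions outside finitely many hyperplanes, all closed geodesics are counted. In the other directions the full count can be infinite, and we prove rationality for every Harder–Narasimhan truncation. For twists with finite image, the reciprocal zeros and poles are roots of Weil numbers. The proof identifies the periodic points of the flow with the points of a variety over a finite field.

## 1. Introduction

### 1.1. Previous results

Deitmar [De] extended the rank one zeta functions of Ihara and Hashimoto to higher rank. His main theorem says that the Euler product $Z_{P,\sigma,\chi,\omega}$, attached to a neat cocompact lattice and a maximal parabolic subgroup $P$, is rational. The cocompact theory was later extended to all parabolic subgroups and several variables by Deitmar–Kang [DK1], and to general affine buildings by Deitmar–Kang–McCallum [DKM]. Kang–Yu [KY] recently proved an Ihara identity for finite quotients of the building of $\mathrm{PGL}_n$.

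Non-cocompact lattices occur only in positive characteristic. To my knowledge, the best rationality results for them are these.

* In rank one, Deitmar–Kang [DK2] treat cuspidal tree lattices.
* In higher rank, Hong–Kwon [HK1, HK2] compute the edge and chamber zeta functions of the single lattice $\mathrm{PGL}_3(\mathbb F_q[t])$.

A rationality conjecture for non-cocompact lattices of higher rank is formulated in [DKM]. We treat the one-variable Euler products for all semisimple groups and all congruence lattices. We make no claim about several-variable series or non-congruence lattices.

### 1.2. Setting

Let $k=\mathbb F_q(t)$ and $F=\mathbb F_q((1/t))$, with $|t|=q$ and valuation ring $\mathcal O$. Let $G\subset \mathrm{SL}_d$ be a connected semisimple $k$-group whose almost $k$-simple factors are $F$-isotropic. Let $\pi:\tilde G\to G$ be the simply connected cover, and let $l$ be the order of the group scheme $\ker\pi$.

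Let $\Gamma\subset G(k)$ be arithmetic. After a change of basis, $\Gamma\subset\mathrm{SL}_d(\mathbb F_q[t])$. Let $\omega$ be a finite-dimensional complex representation of $\Gamma$. Our *congruence hypothesis* is that $\ker\omega$ contains the image of a congruence subgroup of $\tilde G(k)$.

This covers $S$-congruence lattices over any global function field: choose a separating function $t$ whose set of poles is $S$, and restrict scalars.

**The flow.** Let $\lambda$ be a nontrivial cocharacter of $G_F$, with centralizer $L$. Let $U\subset L(F)$ be a compact open subgroup. Let $a\in L(F)$ normalize $U$ and satisfy $a^m\in\lambda(t)U$ for some $m\ge1$. Put $\Lambda=U\langle a\rangle$. Right translation by $a$ on
$$\Omega=\Gamma\backslash G(F)/U$$
is the discrete geodesic flow in direction $\lambda$. Its periodic orbits are the closed geodesics (see §7).

**The twist.** Let $\tau$ be a finite-dimensional complex representation of $\Lambda$ with open kernel. For a double coset $x\in\Omega$, let $\mathcal F_x$ be the space of functions $f:x\to V_\omega\otimes V_\tau$ satisfying
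$$f(\gamma gu)=(\omega(\gamma)\otimes\tau(u)^{-1})f(g).$$
Define $\Phi:\mathcal F_{xa}\to\mathcal F_x$ by $(\Phi f)(g)=\tau(a)f(ga)$.

**The height.** For $g\in G(F)$, the lattices $\mathbb F_q[t]^d$ and $g\mathcal O^d$ define a vector bundle on $\mathbb P^1$. For a subspace $0\ne W\subset k^d$, let $\mu_g(W)$ be the slope of the corresponding subbundle. The height of a periodic point is
$$\operatorname{ht}(\Gamma gU)=\max\{\mu_{gh}(W):\ h\in\Lambda,\ W\otimes F\text{ is stable under }g\lambda g^{-1}\}.$$
We show in §3 that it is finite. Large height means that the *whole* orbit stays deep in the cusp belonging to one $W$. A bound on the height therefore does not confine orbits to a compact set.

Let $\Omega_C$ be the set of periodic points of height at most $C$. Define the formal power series
$$Z_C(T)=\prod_{o\subset\Omega_C}\det\big(1-T^{|o|}\Phi^{|o|}\mid\mathcal F_{x_o}\big)^{-1},$$
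where $o$ runs over the $a$-orbits and $x_o\in o$. Write $Z(T)$ for the product over all periodic orbits.

Call $\lambda$ **transverse** if
$$\det(\operatorname{Ad}\circ\lambda'\mid \operatorname{Lie}Q)\neq1$$
for every maximal proper $k$-parabolic subgroup $Q$ and every $G(F)$-conjugate $\lambda'$ of $\lambda$ with image in $Q$. This excludes finitely many hyperplanes in the cocharacter space of a maximal $F$-split torus. For split $G$ it says that no Weyl conjugate of $\lambda$ is orthogonal to a fundamental weight.

### 1.3. Results

**Theorem.** *Put $N=m\,l\,d!$ and let $C\in\mathbb R$.*

*(a) There are a variety $Y$ over $\mathbb F_q$ and a bijection $\Omega_C\to Y(\overline{\mathbb F}_q)$ carrying $a^N$ to Frobenius. In particular, each $a^n$ with $n\geq 1$ has finitely many fixed points in $\Omega_C$.*

*(b) $Z_C(T)$ is a rational function.*

*(c) If $\tau$ has finite image, every reciprocal zero or pole of $Z_C$ is an algebraic integer whose conjugates all have absolute value $q^{w/2N}$, for one integer $w$.*

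*(d) If $\lambda$ is transverse, the height is bounded. Hence (a)–(c) hold for the set of all periodic points and the full product $Z(T)$.*

Here a variety is a reduced separated scheme of finite type. Formula (5.1) expresses $Z_C$ through determinants on étale cohomology.

Section 7 applies the theorem to Deitmar's function and to edge zeta functions. For example, **the edge zeta function of type $i$ is rational for every congruence lattice in $\mathrm{PGL}_n(F)$, for all $n$ and all $i$ prime to $n$.**

Some truncation is necessary in general. Take $\Gamma=\mathrm{SL}_3(\mathbb F_q[t])$, $a=\lambda(t)=\operatorname{diag}(t,t^{-1},1)$ and $U=L(\mathcal O)$. Let $g_1\in \mathrm{SL}_2(F)$ diagonalize $\left(\begin{smallmatrix}t&-1\\1&0\end{smallmatrix}\right)$, with the large eigenvalue first. The elements $\operatorname{diag}(t^jg_1,t^{-2j})$ give fixed points of $a$ of unbounded height, so $Z(T)$ is undefined.

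**Method.** We write $\Omega$ as the solution set of a Frobenius equation. Lang's theorem for the Jacobians of auxiliary curves converts its periodic solutions into shtukas (§3). These form a variety (§4), and the Lefschetz formula applies (§5).

The comparison of geodesic and Hasse–Weil zeta functions goes back to Ihara. Ngô [Ng] compared shtukas with Hecke fixed points for inner forms of $\mathrm{GL}_n$. The truncation follows L. Lafforgue [La]. Our varieties are closely related to the Igusa varieties of Hamacher–Kim [HaK], and the map $\nu_x$ below is an analogue of the reflex norm in complex multiplication.

## 2. Frobenius equations

Replace $(\lambda,m)$ by $(l\lambda,lm)$, so that $\lambda$ lifts uniquely to $\tilde G$. Put
$$e=d!,\qquad \alpha=\lambda(t)^e .$$
Then $\alpha$ is central in $\Lambda$ and $a^N\in\alpha U$. We use the conjugation action of $G$ on $\tilde G$ and often omit $\pi$.

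Let $\kappa=\overline{\mathbb F}_q$, $\breve k=\kappa(t)$ and $\breve F=\kappa((1/t))$. Let $\breve{\mathbb A}=\breve{\mathbb A}_f\times\breve F$ be the adele ring of $\breve k$. For a place $v$ of $k$, let $\breve k_v$ be the product of the completions of $\breve k$ above $v$, with ring of integers $\breve{\mathcal O}_v$. The $q$-Frobenius $\sigma$ of $\kappa$ acts on all these rings, fixing $t$. Since $\pi$ is finite, preimages under $\pi$ of bounded sets are bounded.

### 2.1. Levels

Say that a group with an action of $\sigma$ has the *Lang property* if $g\mapsto g^{-1}\sigma(g)$ is surjective on it.

**Lemma 2.1.** *Let $D$ be a smooth closed subgroup of the unit group of a finite-dimensional $k_v$-algebra $B$. Let $M\subset B$ be a lattice and $\varpi$ a uniformizer. For large $j$, the set*
$$D_j=D(\breve k_v)\cap(1+\varpi^jM\otimes\breve{\mathcal O}_v)$$
*is a group with the Lang property.*

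*Proof.* For large $j$ these are groups, and $D_{j+1}$ is normal in $D_j$. The implicit function theorem identifies $D_j/D_{j+1}$, compatibly with $\sigma$, with $\big((M\cap\operatorname{Lie}D)/\varpi\big)\otimes_{\mathbb F_q}\kappa$. On this group $\sigma-1$ is surjective. Conclude by successive approximation. ∎

Embed $\tilde G$ in some $\mathrm{SL}_{d'}$. The quotient $\mathcal Q=\mathrm{SL}_{d'}/\tilde G$ is affine because $\tilde G$ is reductive. Choose a large finite set $\Sigma$ of finite places. Let $R\subset k$ be the ring of functions regular outside $\Sigma\cup\{\infty\}$, and put $\breve R=R\otimes\kappa$. We may assume that $\tilde G$ and $G$ extend to semisimple group schemes over $R$, together with $\pi$ and the two embeddings. We may also assume that $\mathrm{SL}_{d'}\to\mathcal Q$ extends to a $\tilde G$-torsor over an affine $R$-scheme of finite type.

We define a group $\breve K=\prod_{v\neq\infty}\breve K_v$ that is normalized by $\Gamma$ and has the Lang property.

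* For $v\notin\Sigma$, take $\tilde G(\breve{\mathcal O}_v)$ and use Lang's theorem and Hensel's lemma.
* For $v\in\Sigma$, apply Lemma 2.1 to $\tilde G$ inside the algebra $B$ of matrices commuting with $\ker\pi$. The group $G$ acts on $B$, and $\Gamma$ is relatively compact in $G(k_v)$. So we may take $M$ to be $\Gamma$-stable.

Likewise apply Lemma 2.1 to $L$ inside the algebra of matrices commuting with $\lambda$. The compact group $\Lambda/\langle\lambda(t)\rangle$ preserves a lattice there. This gives a bounded open subgroup $\breve U\subset L(\breve F)$ that is normalized by $\Lambda$ and has the Lang property.

Take $\Sigma$ large enough, and these groups small enough, that the following hold.

* The groups $\breve K$, $\pi(\breve K)$ and $\breve U$ consist of integral matrices. The group $\breve U$ is also integral in a fixed $F$-basis of eigenvectors of $\lambda$.
* The group $U_0=\breve U^\sigma$ lies in $U\cap\ker\tau$.
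* The group $\Gamma_0=\pi(\tilde G(k)\cap\breve K)$ lies in $\ker\omega$.

The normal subgroup $\Gamma_0$ has finite index in $\Gamma$, since central isogenies preserve arithmetic subgroups [Ma, I.3.2]. Put
$$\Delta=\Gamma/\Gamma_0\times\Lambda/U_0.$$
Let $\deg:\Delta\to\Lambda/U=\mathbb Z$ be the projection, normalized by $\deg a=1$. Its kernel $\Delta_0$ is finite.

### 2.2. The equations

Put
$$\mathcal X=\tilde G(\breve{\mathbb A}_f)/\breve K\times G(\breve F)/\breve U.$$
The group $\tilde G(\breve{\mathbb A})$ acts on the left, and $\Lambda$ acts on the right through the second factor. An element $\delta\in\Gamma$ acts by $\delta*(x_f,x_\infty)=(\delta x_f\delta^{-1},\delta x_\infty)$. For $j\in\{0,e\}$ define
$$\mathcal S_j=\{(x,b)\in\mathcal X\times\tilde G(\breve k):\ b\,\sigma(x)=x\lambda(t)^j\}.$$
Let $[\mathcal S_j]$ be its quotient by $\tilde G(\breve k)$, which acts by $g(x,b)=(gx,gb\sigma(g)^{-1})$. The group $\Delta$ acts on $[\mathcal S_j]$ on the right:
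$$(x,b)\cdot(\delta,h)=\big((\delta^{-1}*x)h,\ \delta^{-1}b\delta\big).$$

Call $x\in\mathcal X$ *periodic* if $\gamma x=x\lambda(t)^n$ for some $\gamma\in\tilde G(\breve k)$ and $n\ge1$. Write $b_r=b\,\sigma(b)\cdots\sigma^{r-1}(b)$.

**Lemma 2.2.** *The map $g\mapsto((1,g),1)$ induces a $\Delta$-equivariant bijection $\Gamma_0\backslash G(F)/U_0\to[\mathcal S_0]$. The point $\Gamma gU$ is periodic under $a$ if and only if $(1,g)$ is periodic.*

*Proof.* Let $b\sigma(x)=x$, with $b\in\tilde G(\mathbb F_{q^s}(t))$. Since $b_r\sigma^r(x)=x$, the elements $b_r$ are adelically bounded. They all lie in $\tilde G(\mathbb F_{q^s}(t))$, so they are finite in number. As $b_{sj}=b_s^j$, we have $b_r=1$ for some multiple $r$ of $s$. Thus $b$ defines a Galois cocycle.

By Harder's theorem $H^1(k,\tilde G)=1$ [H2], we may assume $b=1$. By the Lang property, $x$ then has a $\sigma$-fixed representative. By strong approximation [Pr], we may assume $x_f=1$. This proves surjectivity. An element of $\tilde G(\breve k)$ relating two such pairs lies in $\tilde G(k)\cap\breve K$, which proves injectivity.

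Put $x=(1,g)$. Since $\Delta_0$ is finite, $\Gamma gU$ is periodic if and only if the class of $(x,1)$ has a finite $\lambda(t)$-orbit. In that case $x$ is periodic. Conversely, suppose $\gamma x=x\lambda(t)^n$. Then $(x\lambda(t)^{nj},1)$ is equivalent to $(x,\gamma^{-j}\sigma(\gamma^j))$. These second entries stabilize $x$ and are defined over one field $\mathbb F_{q^s}(t)$. They are therefore finite in number, and the orbit is finite. ∎

## 3. From closed geodesics to shtukas

For $x\in\mathcal X$ put $\lambda_x=x_\infty\lambda x_\infty^{-1}$, a cocharacter of $\tilde G$ over $\breve F$. Let $E_x\subset\breve F$ be the field generated over $\breve k$ by the coefficients of $\pi\circ\lambda_x$. It is unchanged by the actions of $\tilde G(\breve k)$, $\Gamma$ and $\Lambda$, and $E_{\sigma x}=\sigma E_x$.

**Lemma 3.1.** *Suppose $\gamma x=x\lambda(t)^n$ with $\gamma\in\tilde G(\breve k)$ and $n\ge1$.*

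1. *In any representation of $G$, every $\gamma$-stable subspace is $\lambda_x$-stable.*
2. *The extension $E_x/\breve k$ is separable of degree dividing $e$. The Galois conjugates of $\lambda_x$ commute, and their product is trivial.*
3. *In any $k$-representation of $G$, a $\lambda_x$-stable subspace defined over $\breve k$ is stable under all these conjugates, and each has determinant $1$ on it.*

*Proof.* We have $\pi(\gamma)=x_\infty\lambda(t)^nu\,x_\infty^{-1}$ with $u\in\breve U$. The element $u$ commutes with $\lambda$, and its eigenvalues have absolute value $1$. So the weight $i$ space of $\lambda_x$ is the sum of the generalized eigenspaces of $\gamma$ for the eigenvalues of absolute value $q^{ni}$. This gives (1).

Replace $\gamma$ by a large $p$-power, where $p=\operatorname{char}k$, and change $n$ accordingly. Then $\pi(\gamma)\in\mathrm{SL}_d(\breve k)$ is diagonalizable over a Galois extension $E'/\breve k$ whose group embeds in the symmetric group $S_d$. Embed $E'$ in an algebraic closure of $\breve F$.

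On the $\xi$-eigenspace, $\lambda_x$ has weight $n^{-1}\log_q|\xi|$. Hence $E_x\subset E'$. The conjugate of $\lambda_x$ by $\iota\in\operatorname{Gal}(E'/\breve k)$ acts on the same eigenspace with weight $n^{-1}\log_q|\iota^{-1}\xi|$. In particular the conjugates commute.

Since $\gamma$ fixes $x_f$, each $\xi$ is a unit in the integral closure of $\kappa[t]$. Its norm to $\breve k$ lies in $\kappa^\times$, so these weights sum to zero. This proves (2) in $G$. It follows in $\tilde G$, because commuting cocharacters lie in a common maximal torus and their lifts are unique.

In (3), all conjugates preserve the subspace and have the same determinant character on it. By (2), this character is trivial. ∎

### 3.1. Heights

A point $x\in\mathcal X$ defines a vector bundle $\mathcal V_x$ of degree $0$ on $\mathbb P^1_\kappa$, with generic fibre $\breve k^d$ and local lattices $x_v\breve{\mathcal O}_v^d$. Write $\mu_x(W)$ for slopes. Let $\operatorname{ht}_0(x)$ be the largest slope of a nonzero $\lambda_x$-stable subspace of $\breve k^d$.

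Stable subspaces are closed under sums and intersections, and
$$\deg(W+W')+\deg(W\cap W')\ge\deg W+\deg W'.$$
So there is a unique largest stable subspace $W_x$ of slope $\operatorname{ht}_0(x)$. By uniqueness, $W_{\sigma x}=\sigma W_x$ and $W_{gx}=gW_x$ for $g\in\tilde G(\breve k)$.

Let $x$ be periodic. By Lemma 3.1(3), replacing $x$ by $x\lambda(t)$ does not change the slope of any stable subspace. Thus
$$\operatorname{ht}(x)=\max_{h\in\Lambda}\operatorname{ht}_0(xh)$$
is a maximum over the finite group $\Lambda/U_0\langle\lambda(t)\rangle$. Also $W_{x\lambda(t)}=W_x$, so
$$b\,\sigma(W_x)=W_x\quad\text{if }(x,b)\in\mathcal S_j\text{ and }x\text{ is periodic}.\tag{3.1}$$
For $x=(1,g)$ with $g\in G(F)$, this shows that $W_x$ is defined over $k$. Hence $\operatorname{ht}(x)$ is the height defined in §1.2.

### 3.2. The twisting bijection

**Proposition 3.2.** *There is a $\Delta$-equivariant, height-preserving bijection between the periodic classes in $[\mathcal S_0]$ and the periodic classes in $[\mathcal S_e]$.*

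*Proof.* **Step 1: choices.** Let $E\subset\breve F$ be any $\sigma$-stable separable extension of $\breve k$ whose degree $r$ divides $e$. Each element of $E$ is fixed by a power of $\sigma$, because some power permutes the roots in $\breve F$ of its minimal polynomial. By descent, $E=E^\sigma\otimes_{\mathbb F_q}\kappa$. So $E$ is the function field of a smooth projective curve defined over $\mathbb F_q$.

The inclusion $E\subset\breve F$ gives a place $w_0$ above $\infty$ with completion $\breve F$. Let $t_0\in\mathbb A_E^\times$ be the idele equal to $t$ at $w_0$ and to $1$ elsewhere. Let $t_\infty$ be equal to $t$ at all places above $\infty$ and to $1$ elsewhere. Then
$$\epsilon_E=t_0^{\,e}\,t_\infty^{-e/r}$$
has degree zero.

By Lang's theorem, $\sigma-1$ is surjective on the $\kappa$-points of the Jacobian. By Lang's theorem and Hensel's lemma, it is also surjective on the unit ideles. We can therefore fix, once and for all for each $E$, elements $f_E\in E^\times$ and $z_E\in\mathbb A_E^\times$ with
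$$f_E\,\sigma(z_E)=\epsilon_E\,z_E.\tag{3.2}$$

**Step 2: a norm map.** Let $x$ be periodic and $E=E_x$. Since the conjugates of $\lambda_x$ commute, there is a $\breve k$-homomorphism
$$\nu_x:\operatorname{Res}_{E/\breve k}\mathbb G_m\to\tilde G,\qquad \nu_x(z)=\prod_{\iota:E\to\breve k^{\rm sep}}(\iota\lambda_x)(\iota z).$$
It is the unique $\breve k$-homomorphism that restricts, over $\breve F$, to $\lambda_x$ on the factor belonging to $w_0$. Thus $\nu_x(t_0)$ is $\lambda_x(t)$, placed at $\infty$. By Lemma 3.1(2), $\nu_x(t_\infty)=1$. Consequently
$$\nu_x(\epsilon_E)\,x=x\alpha.\tag{3.3}$$
If moreover $(x,b)\in\mathcal S_j$, then $b\,\sigma(\lambda_x)b^{-1}=\lambda_x$. So $\sigma E=E$, and uniqueness gives
$$b\,\sigma(\nu_x(z))\,b^{-1}=\nu_x(\sigma z)\qquad(z\in\mathbb A_E^\times).\tag{3.4}$$

**Step 3: the bijection.** For periodic $(x,b)\in\mathcal S_0$, put $E=E_x$ and
$$x'=\nu_x(z_E)\,x,\qquad b'=\nu_x(f_E)\,b.$$
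By (3.2)–(3.4),
$$b'\sigma(x')=\nu_x\big(f_E\,\sigma(z_E)\big)\,b\sigma(x)=\nu_x(z_E)\nu_x(\epsilon_E)x=x'\alpha.$$
So $(x',b')\in\mathcal S_e$.

If $\gamma x=x\lambda(t)^n$, then $\gamma$ centralizes $\lambda_x$ and hence $\nu_x$. So $\gamma x'=x'\lambda(t)^n$, and $x'$ is periodic. Also $\lambda_{x'}=\lambda_x$, so $E_{x'}=E$ and $\nu_{x'}=\nu_x$. The same formulas with $z_E^{-1}$ and $f_E^{-1}$ therefore give an inverse map.

The choices depend only on $E_x$. Moreover $\nu_{gx}=g\nu_xg^{-1}$, $\nu_{\delta*x}=\delta\nu_x\delta^{-1}$ and $\nu_{xh}=\nu_x$. Hence the map commutes with $\tilde G(\breve k)$, $\Gamma$ and $\Lambda$.

Finally, let $W\subset\breve k^d$ be $\lambda_x$-stable. By Lemma 3.1(3), $\nu_x(z_E)$ preserves $W\otimes\breve{\mathbb A}$ and has determinant $1$ on it. So $\mu_{x'h}(W)=\mu_{xh}(W)$ for all $h\in\Lambda$, and the height is preserved. ∎

## 4. Shtukas of bounded height form a constructible set

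### 4.1. A closing lemma

Let $G_j\subset G(\breve F)$ consist of the elements congruent to $1$ modulo $t^{-j}$ in the fixed eigenbasis of $\lambda$. Choose $j_0$ so large that $G_{j_0}$ is integral in the standard basis, lies in the big cell of $\lambda$, and meets $L$ inside $\breve U$.

For $j\ge j_0$, the group $J_j=\breve UG_j$ has a unique factorization $J_j=G_j^-\,\breve U\,G_j^+$. Here $G_j^\pm$ are the intersections of $G_j$ with the two opposite unipotent radicals attached to $\lambda$. They are normalized by $\breve U$, and we label them so that
$$\alpha G_j^-\alpha^{-1}\subset G_{j+1}^-,\qquad\alpha^{-1}G_j^+\alpha\subset G_{j+1}^+.$$
The next argument is familiar from affine Deligne–Lusztig theory; compare [GHKR].

**Lemma 4.1.** *For $j\ge j_0$ and $w\in J_j\alpha J_j$, there is a unique coset $y\breve U\subset J_j$ with $y^{-1}w\sigma(y)\in\alpha\breve U$.*

*Proof.* Write $A\rightsquigarrow B$ if each element of $A$ is $\sigma$-conjugate under $J_j$ to an element of $B$. Then
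$$J_j\alpha J_j\rightsquigarrow\alpha G_j^-\breve UG_j^+\subset J_{j+1}\alpha G_j^+\rightsquigarrow G_j^+J_{j+1}\alpha=J_{j+1}G_j^+\alpha\subset J_{j+1}\alpha J_{j+1}.$$
The last set is stable under $\sigma$-conjugation by $\breve U$, so the conjugating element can be taken in $G_j$. Iterate. The product of the conjugating elements converges, and it conjugates $w$ into the closed set $\alpha\breve U$.

For uniqueness, suppose $y^{-1}\alpha u\,\sigma(y)=\alpha u'$ with $u,u'\in\breve U$ and $y=y^-y^0y^+\in J_j$. Uniqueness of factorization in the big cell gives
$$y^-=(\alpha u)\sigma(y^-)(\alpha u)^{-1},\qquad \sigma(y^+)=(\alpha u')^{-1}y^+(\alpha u').$$
By induction, $y^\pm\in G_i^\pm$ for all $i$. Hence $y^\pm=1$. ∎

**Lemma 4.2.** *For every $(x,b)\in\mathcal S_e$, the point $x$ is periodic, and*
$$\operatorname{ht}_0(x)=\max\{\mu_x(W):\ W\neq0,\ b\sigma(W)=W\}.\tag{4.1}$$
*The maximal slope of $\mathcal V_x$ is at most $\operatorname{ht}_0(x)+c_0$, where $c_0$ depends only on $\alpha$.*

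*Proof.* For sufficiently divisible $r$, the map $\sigma^r$ fixes $b$, $x_f\breve K$ and $x_\infty J_{j_0}$. Both $x$ and $\sigma^rx$ solve the equation with the same $b$. The uniqueness in Lemma 4.1 gives $\sigma^rx=x$. Thus $b_rx=x\alpha^r$, and $x$ is periodic.

If $b\sigma(W)=W$, take $r$ such that also $\sigma^rW=W$. Then $b_rW=W$, so $W$ is $\lambda_x$-stable by Lemma 3.1(1). Together with (3.1), this proves (4.1).

Choose $s\ge0$ with $\alpha\mathcal O^d\subset t^s\mathcal O^d$. Then $b$ defines a map $\sigma^*\mathcal V_x\to\mathcal V_x(s\infty)$. Write $\mathcal V_x=\bigoplus\mathcal O_{\mathbb P^1}(n_i)$ with $n_1\ge\dots\ge n_d$. Let $i$ be the first index with $n_i>n_{i+1}+s$, or $i=d$ if there is none. For degree reasons, the generic fibre $W$ of the first $i$ summands satisfies $b\sigma(W)=W$. Hence
$$n_1-ds\le n_i\le\mu_x(W)\le\operatorname{ht}_0(x).\qquad∎$$

### 4.2. Bounded representatives

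Put $\mathcal G=\prod_{v\in\Sigma}\tilde G(\breve k_v)\times G(\breve F)$. It maps to $\mathcal X$ by taking the component $1$ at all other places.

**Lemma 4.3.** *For each $c$ there is a bounded set $\mathcal B\subset\mathcal G$ such that every $x\in\mathcal X$ with $\mu_{\max}(\mathcal V_x)\le c$ has a $\tilde G(\breve k)$-translate represented in $\mathcal B$.*

*Proof.* The group $\tilde G(\breve F)$ is transitive on the alcoves of the building, and alcove stabilizers in $G(\breve F)$ are bounded. After increasing $c$, it therefore suffices to treat $x\in\tilde G(\breve{\mathbb A})$.

**Step 1: changing the representation.** Every $k$-representation $M$ of $\tilde G$, with a chosen basis, gives bundles $\mathcal M_x$ of degree $0$. Call $M$ *good* if their splitting types are bounded for the $x$ under consideration. This does not depend on the basis. Goodness passes to sums, duals, tensor products and subrepresentations, and hence to quotients. Since $k^d$ is good and faithful, all representations of $G$ are good.

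Let $M=k^{d'}$. The group $\ker\pi$ is of multiplicative type and has order $l$. Send $v\in M$ to the projection of $v^{\otimes l}$ to $M'=(M^{\otimes l})^{\ker\pi}$. This equivariant map sends nonzero vectors to nonzero vectors, because the image contains the $l$-th tensor power of each weight component of $v$ as a component. A line subbundle of $\mathcal M_x$ of degree $s$ thus gives a line subbundle of $\mathcal M'_x$ of degree at least $ls-O(1)$. Since $M'$ is a representation of $G$, it is good, and so is $M$.

By Grothendieck's splitting theorem we can now write $x=h^{-1}y$. Here $h\in\mathrm{SL}_{d'}(\breve k)$, and $y\in \mathrm{SL}_{d'}(\breve{\mathbb A})$ is integral at the finite places and uniformly bounded at $\infty$. The point $\xi=h\tilde G=y\tilde G$ lies in $\mathcal Q(\breve R)$ and has uniformly bounded poles. Points of $\mathcal Q$ satisfying these bounds are parametrized by a scheme $\mathcal T$ of finite type over $\kappa$.

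**Step 2: lifting $\xi$.** For any algebraically closed field $\kappa'\supset\kappa$, every $\tilde G$-torsor over $R\otimes\kappa'$ is trivial. We recall the standard reason. Such a torsor is trivial over the completed local rings by Hensel's lemma. It is trivial over $\kappa'(t)$ by Steinberg's theorem [BS, 8.6]. So it is described by an adelic double coset. Over $\kappa'(t)$ the group $\tilde G$ is quasi-split and simply connected. Its points over each completion are therefore generated by the unipotent radicals of two opposite Borel subgroups. Strong approximation for these radicals gives strong approximation for $\tilde G$, so the double coset is trivial.

Let $\mathcal T_i\subset\mathcal T$ be the set of scheme-theoretic points that lift, over an algebraically closed field $\kappa'$, to an element of $\mathrm{SL}_{d'}(R\otimes\kappa')$ with poles of order at most $i$. These sets are increasing, and they are constructible by Chevalley's theorem. By the previous paragraph they cover $\mathcal T$. The constructible topology is compact, so $\mathcal T=\mathcal T_i$ for some $i$.

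Thus $\xi=h'\tilde G$ for some $h'\in\mathrm{SL}_{d'}(\breve R)$ with uniformly bounded poles. The element $h'^{-1}h\in\tilde G(\breve k)$ carries $x$ to $h'^{-1}y$. This is integral outside $\Sigma\cup\{\infty\}$ and uniformly bounded at those places. ∎

### 4.3. Constructibility

From now on, *constructible* means a constructible subset of some $\kappa^s$, defined over $\mathbb F_q$. We use two standard facts.

* The image of the $\kappa[[\varpi]]$-points of an affine scheme of finite type in its points modulo $\varpi^n$ equals the image of its points modulo some higher power of $\varpi$ [Gr].
* For a constructible equivalence relation on a constructible set, there is a map to some $\kappa^s$, with constructible graph, whose fibres are the equivalence classes. This is elimination of imaginaries in algebraically closed fields [Mk, §3.2].

**Proposition 4.4.** *The set $X$ of classes in $[\mathcal S_e]$ of height at most $C$ can be identified with a constructible set in such a way that the elements of $\Delta$ have constructible graphs and $\alpha$ acts as Frobenius.*

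*Proof.* Let $\mathcal G^{\le i}$ and $\tilde G(\breve R)^{\le i}$ be the sets of elements with poles of order at most $i$. The second is the set of $\kappa$-points of a variety. Laurent coefficients give coordinates on the first. By the first fact and Chevalley's theorem, its image under truncation to finitely many coefficients is constructible.

Call a subset of a finite product of such sets and affine spaces *cylindrical* if it is the preimage of a constructible set under a truncation. Cylindrical sets are closed under Boolean operations and projections. They are also closed under preimages by the group operations, $\pi$, $\sigma$, and the actions of fixed elements of $\Gamma$ and $\Lambda$. Indeed, for each of these maps, every output coefficient is a polynomial over $\mathbb F_q$ in finitely many input coefficients. Membership in $\breve K_\Sigma=\prod_{v\in\Sigma}\breve K_v$ is cylindrical. So is membership in $J_j$, by the first fact applied to $\breve U$, and hence so is membership in $J_j\alpha J_j$.

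By Lemmas 4.2 and 4.3, choose $i$ so that every class with $\operatorname{ht}_0\le C$ has a representative whose first entry comes from $\mathcal G^{\le i}$. For $j\ge j_0$ put
$$P_j=\{(g,b)\in\mathcal G^{\le i}\times\tilde G(\breve R):\ g^{-1}b\sigma(g)\in\breve K_\Sigma\times J_j\alpha J_j\},\qquad P=P_{j_0}.$$
The poles of $b$ are automatically bounded, so these sets are cylindrical.

Lemma 4.1 assigns to $(g,b)\in P$ a unique pair $(\hat g,b)\in\mathcal S_e$ with $\hat g_f=g_f$ and $\hat g_\infty\in g_\infty J_{j_0}$. If $(g,b)\in P_j$, then $\hat g_\infty\in g_\infty J_j$. The resulting map $\phi:P\to[\mathcal S_e]$ commutes with $\sigma$. Its image contains every class with $\operatorname{ht}_0\le C$, and $\phi(P_j)=\phi(P)$ for all $j$.

**Relations.** Fix $(\delta,h)\in\Gamma\times\Lambda$, and choose $j$ with $h^{-1}J_jh\subset J_{j_0}$. Let $(g,b)\in P_j$ and $(g',b')\in P$. By the uniqueness in Lemma 4.1, we have $\phi(g,b)\cdot(\delta,h)=\phi(g',b')$ if and only if some $\gamma\in\tilde G(\breve R)$ satisfies
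$$\gamma(\delta^{-1}*g)h\in g'(\breve K_\Sigma\times J_{j_0}),\qquad \gamma\,\delta^{-1}b\delta\,\sigma(\gamma)^{-1}=b'.$$
The poles of $\gamma$ are automatically bounded, so this condition is cylindrical. Taking $(\delta,h)=1$ and $j=j_0$ shows that the equivalence relation defined by $\phi$ is cylindrical. Since $\phi(P_j)=\phi(P)$, the relation defined by any $(\delta,h)$ is then cylindrical on $P\times P$.

**Heights.** Note that $\mathcal V_{\hat g}=\mathcal V_g$. By (4.1), we have $\operatorname{ht}_0(\hat g)>C$ if and only if, for some $1\le r\le d$, there is a nonzero decomposable $w\in\bigwedge^r\breve R^d$ such that

* $b\sigma(w)$ is proportional to $w$ over $\breve k$;
* $g_v^{-1}w$ is integral for $v\in\Sigma$;
* $t^{\lfloor rC\rfloor+1}g_\infty^{-1}w$ is integral.

Such $w$ lie in a fixed finite-dimensional $\kappa$-space, so this condition is cylindrical too.

The classes with $\operatorname{ht}_0\le C$ therefore form the quotient of a constructible set by a constructible equivalence relation. By the second fact they form a constructible set $X^0$, on which Frobenius is induced by $(x,b)\mapsto(\sigma x,\sigma b)$. The set $X$ is cut out of $X^0$ by finitely many conditions $yh\in X^0$ with $h\in\Lambda$. So $X$ is constructible, as are the graphs of the elements of $\Delta$.

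Finally, the element $b$ carries $(\sigma x,\sigma b)$ to $(x\alpha,b)$. Hence Frobenius acts as $\alpha$. ∎

## 5. Proof of parts (a)–(c)

Fix a prime $\ell\ne p$ and an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$. We use two theorems about a variety over $\mathbb F_q$.

* **Fujiwara [Fu].** If $f$ is a finite endomorphism, then for all large $n$ the number of fixed points of $f\circ\mathrm{Fr}^n$ equals its alternating trace on compactly supported $\ell$-adic cohomology.
* **Deligne [Del].** Each Frobenius eigenvalue on this cohomology is an algebraic integer whose conjugates all have absolute value $q^{w/2}$, for one integer $w$.

**Lemma 5.1.** *The set $X$ is the set of $\kappa$-points of a variety whose compactly supported cohomology groups $H^i$ carry an action of $\Delta$. The element $\alpha$ acts as Frobenius, and*
$$\#X^h=\sum_i(-1)^i\operatorname{tr}(h\mid H^i)\qquad\text{whenever }\deg h>0.$$

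*Proof.* Let $X\subset\kappa^s$. Consider the set of maps $f:\Delta\to\kappa^s$ with $f(g\alpha)=\mathrm{Fr}(f(g))$. Evaluation at the finitely many $g$ with $0\le\deg g<N$ identifies it with an affine space. The group $\Delta$ acts by $(f\cdot h)(g)=f(hg)$. In coordinates, $h$ permutes blocks and applies an integral power of Frobenius to each block. So $h$ is a Zariski homeomorphism, and it is a finite morphism when $\deg h\ge0$.

The map $x\mapsto(g\mapsto xg)$ embeds $X$ equivariantly in this affine space, with constructible image. Remove from $X$ its interior in its closure, and repeat. This partitions $X$ into finitely many $\Delta$-stable locally closed sets. They are defined over $\mathbb F_q$ because they are $\alpha$-stable. Take their disjoint union as the variety. Elements of nonnegative degree act on it by finite endomorphisms, and hence act on $H^i$ by pullback. The central element $\alpha$ acts invertibly, so the action extends to $\Delta$.

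Write $\theta(h)$ for the alternating trace. By Fujiwara's theorem, $\#X^h=\theta(h)$ whenever $\deg h$ is large.

Now let $\deg h>0$. A positive power of $h$ is a positive power of $\alpha$. So the fixed sets of positive powers of $h$ are finite, and the eigenvalues of $h$ are algebraic integers. For every large prime $r$, we have in the ring of algebraic integers
$$\theta(h)^r\equiv\theta(h^r)=\#X^{h^r}\equiv\#X^h\equiv(\#X^h)^r\pmod r.$$
Thus $r$ divides $(\theta(h)-\#X^h)^r$. The norm of $\theta(h)-\#X^h$ is then divisible by all large primes, so it is zero. ∎

Lemma 2.2, Proposition 3.2 and Lemma 4.2 identify $X$, as a $\Delta$-set, with the preimage of $\Omega_C$ in $\Gamma_0\backslash G(F)/U_0$. So $\Omega_C=X/\Delta_0$. This quotient is constructible, hence a finite disjoint union of varieties. On it $a^N$ acts as $\alpha$, that is, as Frobenius. This proves (a).

Regard $\rho=\omega\otimes\tau$ as a representation of $\Delta$. Let $\Delta$ act on finitely supported functions $X\to V_\rho$ by $(hf)(y)=\rho(h)f(yh)$. The space of $\Delta_0$-invariants is $\bigoplus_{x\in\Omega_C}\mathcal F_x$, and $a$ acts on it as $\Phi$. Therefore
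$$
\begin{aligned}
\sum_{x\in\Omega_C,\ xa^n=x}\operatorname{tr}(\Phi^n\mid\mathcal F_x)
&=\frac1{|\Delta_0|}\sum_{\deg h=n}\#X^h\,\operatorname{tr}\rho(h)\\
&=\sum_i(-1)^i\operatorname{tr}\big(a^n\mid(H^i\otimes\rho)^{\Delta_0}\big).
\end{aligned}
$$
The left side is the coefficient of $T^n/n$ in $\log Z_C(T)$. Hence
$$Z_C(T)=\prod_i\det\big(1-Ta\mid(H^i\otimes\omega\otimes\tau)^{\Delta_0}\big)^{(-1)^{i+1}}.\tag{5.1}$$
This proves (b).

If $\tau$ has finite image, so does $\rho$. The $N$-th power of each eigenvalue in (5.1) is then a Frobenius eigenvalue times a root of unity. Deligne's theorem gives (c). ∎

## 6. Proof of part (d)

We use two further results.

* **Reduction theory [H1, Sp].** If $A$ is a maximal $k$-split torus of $G$, then $G(\mathbb A)=G(k)A(F)\mathcal C$ for some compact set $\mathcal C\subset G(\mathbb A)$.
* **Rational instability [He; BMRT, §4].** Let $w\neq0$ be a rational vector in a $k$-representation of $G$. If a $k$-cocharacter contracts $w$ to $0$, then the stabilizer of $w$ in $G(k)$ lies in a proper $k$-parabolic subgroup.

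Let $\Gamma gU$ be periodic, and put $x=(1,g)$. It suffices to bound $\operatorname{ht}_0(x)$ independently of $g$. Choose $\gamma\in\Gamma_0$ and $n\geq1$ with $\gamma g\in g\lambda(t)^nU_0$. The space $W=W_x$ is defined over $k$, and $\gamma W=W$.

Let $r=\dim W$, and let $w$ generate $\bigwedge^r(W\cap\mathbb F_q[t]^d)$. In the maximum norm,
$$\|g^{-1}w\|=q^{-r\operatorname{ht}_0(x)}.$$
After replacing $\gamma$ by $\gamma^{q-1}$, we have $\gamma w=w$.

Write the adele $(1,g)$ as $\delta sc$ with $\delta\in G(k)$, $s\in A(F)$ and $c\in\mathcal C$. The finite components show that $\delta^{-1}w$ has uniformly bounded denominators. So its nonzero $A$-weight components have norms bounded below. On the other hand,
$$s^{-1}\delta^{-1}w=c_\infty g^{-1}w.$$
If $\operatorname{ht}_0(x)$ exceeds a constant independent of $g$, it follows that $|\chi(s)|>1$ for every weight $\chi$ occurring in $\delta^{-1}w$. Write $s\in\eta(t)A(\mathcal O)$ with $\eta$ a cocharacter of $A$. Then $\delta\eta\delta^{-1}$ contracts $w$ to $0$.

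So $\gamma$ lies in a maximal proper $k$-parabolic subgroup $Q$. Since $Q$ is the stabilizer of a line in some representation, Lemma 3.1(1) shows that $\lambda_x=g\lambda g^{-1}$ has image in $Q$. By Lemma 3.1(3), it has determinant $1$ on $\operatorname{Lie}Q$. This contradicts transversality. ∎

## 7. The classical zeta functions

### 7.1. Weighted edge zeta functions

Let $J=J^-UJ^+$ be a compact open subgroup of $G(F)$ with an Iwahori factorization relative to $\lambda$. Assume $aJ^-a^{-1}\subset J^-$ and $a^{-1}J^+a\subset J^+$. Draw an arrow $gJ\to g'J$ when $g^{-1}g'\in JaJ$. For $x,x'\in\Gamma\backslash G(F)/J$, let $\mathsf A(x,x')$ be the number of arrows from a fixed lift of $x$ to lifts of $x'$. The weighted zeta functions of [DK2, HK1] have the form
$$\exp\sum_{n\geq1}\operatorname{tr}(\mathsf A^n)\frac{T^n}{n},$$
where the trace is the sum of the diagonal entries.

**Corollary 7.1.** *If $\lambda$ is transverse, these traces are finite and this zeta function is rational.*

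*Proof.* The group $J^-$ fixes the path $(a^{-n}J,\dots,J)$, and $JaJ=J^-aJ$. By induction, $G(F)$ is transitive on paths of each finite length. By compactness it is transitive on bi-infinite paths. The stabilizer of $(a^iJ)_{i\in\mathbb Z}$ is $\bigcap a^iJa^{-i}=U$. So $\Omega$ is the set of bi-infinite paths modulo $\Gamma$, and $a$ is the shift.

The trace of $\mathsf A^n$ counts $\Gamma$-classes of pairs consisting of $\gamma\in\Gamma$ and a path of length $n$ from some $y$ to $\gamma y$. Each class is weighted by the inverse order of its stabilizer. Concatenation identifies these pairs with pairs $(\gamma,gU)$ satisfying $\gamma gU=ga^nU$. Each fixed point of $a^n$ in $\Omega$ contributes total weight $1$. Now apply the Theorem with trivial $\omega$ and $\tau$. ∎

For edges of type $i$ in the building of $\mathrm{PGL}_n$, take $a=\operatorname{diag}(t\,1_i,1_{n-i})$ and let $J$ be the stabilizer of the standard directed edge. The pairings of the Weyl conjugates of $\lambda$ with the $j$-th fundamental weight lie in $\mathbb Z-ij/n$. They are nonzero when $\gcd(i,n)=1$, which proves the statement in §1.3.

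For comparison, the type $1$ function of $\mathrm{PGL}_3(\mathbb F_q[t])$ computed in [HK1] is
$$\frac{(1-q^4T^3)^2}{(1-q^3T^3)(1-q^6T^3)},$$
in agreement with parts (b) and (c).

### 7.2. Deitmar's zeta function

Let $L$ be a Levi factor of a maximal $F$-parabolic subgroup $P$, and let $\mathcal I$ be its reduced building. Let $\operatorname{len}:L(F)\to\mathbb Z$ be the continuous surjection that is positive on $\lambda(t)$. Let $\tau$ be a finite-dimensional smooth representation of $L(F)$.

For a cell $c$ of $\mathcal I$, let $\Lambda_c$ be its stabilizer in $L(F)$ and $\operatorname{sgn}_c$ its orientation character. Put $U_c=\Lambda_c\cap\ker(\operatorname{len})$, and write $\operatorname{len}(\Lambda_c)=d_c\mathbb Z$ with $d_c>0$. Each $\Lambda_c$ defines a flow as in §1.2. Put
$$Z_P(T)=\prod_{c\bmod L(F)}Z\big(T^{d_c};\Lambda_c,\ \omega,\ \tau\otimes\operatorname{sgn}_c\big)^{(-1)^{\dim c+1}}.\tag{7.1}$$

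For neat cocompact $\Gamma$ this is Deitmar's function. To see this, conjugate a contributing element $\gamma\in\Gamma$ into $L(F)$. For a $\gamma$-stable cell we have $(-1)^{\dim c}\operatorname{sgn}_c(\gamma)=(-1)^{\dim c^\gamma}$. So the class of $\gamma$ contributes
$$\chi\big(\Gamma_\gamma\backslash(\mathbb Z\times\mathcal I^\gamma)\big)\operatorname{tr}\omega(\gamma)\operatorname{tr}\tau(\gamma)\,T^{\operatorname{len}\gamma}$$
to $-TZ_P'/Z_P$, where $\Gamma_\gamma$ is the centralizer. The fixed set $\mathcal I^\gamma$ is contractible. If $\gamma_0$ is the primitive element underlying $\gamma$, the Euler characteristic therefore equals $\operatorname{len}(\gamma_0)\,\chi(\Gamma_\gamma/\langle\gamma_0\rangle)$. This is the weight $l_{\gamma_0}\chi_1(\Gamma_\gamma)$ of [De, §§3–4], where $L(F)$ is written as $MA$ and $\tau$ as $\sigma\otimes\chi$.

Applying the Theorem to each of the finitely many factors gives the following extension of Deitmar's theorem.

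**Corollary 7.2.** *Let $(\Gamma,\omega)$ satisfy the congruence hypothesis, with $\Gamma$ not necessarily cocompact or neat. If $\lambda$ is transverse, then (7.1) is well defined and rational. For arbitrary $\lambda$, it is rational after its factors are truncated at any height.* ∎
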